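# Absence of a gap in the metastable states of a fluid adsorbed in a disordered porous solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the distribution of the metastable states of a lattice gas in a random porous matrix, treated in the local mean-field approximation. A jump in the grand-canonical adsorption isotherm is commonly attributed to a region of the hysteresis loop that contains no metastable states, which would force the isotherm to be reentrant when the gas reservoir is small. We prove that, for samples with an open surface in any dimension $d\ge2$, no such region persists in the thermodynamic limit. This holds at every temperature, provided the solid attracts the fluid at least as strongly as the fluid attracts itself, or the site energies have a Gaussian spread, however small. In the latter case and at zero temperature, which includes the random-field Ising model, a typical large sample has exponentially many metastable states near every interior point of the loop, and these states survive at low temperature. The edge of the zero-temperature metastable domain is the grand-canonical isotherm with its jumps drawn vertically, whatever the size of the reservoir.

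## I. Introduction

A fluid that condenses in a disordered mesoporous solid does not reach equilibrium. It moves between local minima of the grand potential through avalanches, and its isotherms form a hysteresis loop [1]. At weak disorder one avalanche may become macroscopic, as in the zero-temperature random-field Ising model (RFIM) [2]. This mechanism has been invoked for the condensation of helium in light aerogels [3].

A macroscopic avalanche needs a large reservoir to feed it. With a small reservoir the fluid must find metastable states at the densities that the avalanche would have skipped. Kierlik, Puibasset and Tarjus [4] studied this situation numerically and found isotherms that turn back toward lower chemical potential. They suggested that a jump signals a whole region of the $\mu$–$\rho$ plane without metastable states, and that the reentrance therefore survives in the thermodynamic limit.

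The same gap scenario had been proposed for the RFIM [5] and used to explain its magnetization-driven loops [6]. It is supported by numerical counts on random graphs and on the cubic lattice [7], and by a large-connectivity expansion on the Bethe lattice [8]. To our knowledge it has not been decided on any lattice of dimension two or more. Even for smooth loops, Ref. [9] notes the lack of a general proof that the number of metastable states is exponential throughout the interior.

There is reason to doubt the scenario in finite dimensions. Müller and Silva [10], and Nandi, Biroli and Tarjus [11], argued that a very large system reverses through rare droplets as soon as interfaces can move, much as in bootstrap percolation [12]. Below the jump, interfaces should then be pinned, and pinned interfaces could supply the missing states. These arguments are heuristic and numerical, and they assume a theory of depinning.

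Here we prove that the gap is absent, with no assumption about interfaces or critical behavior. The key observation is that a gap is itself a growth mechanism. If a region has no state of intermediate density, then partly filling it forces it to fill further. Repeating this step lets a rare droplet fill the sample, so the jump would already have occurred.

Section II defines the model and recalls its ordering properties.

Section III shows that, at any temperature, no density interval inside the loop is empty with probability tending to one (Theorem 1).

Section IV shows that, at low temperature, every such interval contains exponentially many states with probability tending to one (Theorem 2). It then draws the consequences for a finite reservoir.

Section V discusses the scope of the results. One probabilistic step is given in the appendix.

## II. Model and methods

### A. The set-up: sample plus reservoir

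The lattice $\mathbb L$ is either $\mathbb Z^d$ with $d\ge2$, or the BCC lattice with a unit cubic cell ($d=3$). Its coordination number is $c$. A cube of integer side $L$ is the set of sites in $x+[0,L)^d$ with $x\in\mathbb Z^d$, and $B_L$ is the cube with $x=0$. We write $|B|$ for the number of sites in $B$ and $\langle\cdot\rangle_B$ for the average over these sites. Probabilities $P$ and expectations $E$ refer to the disorder.

Each site is a pore ($\eta_i=1$) with probability $\phi\in(0,1]$ and is solid ($\eta_i=0$) otherwise. It also carries a centered Gaussian energy $h_i$ of standard deviation $\Delta\ge0$, which describes chemical heterogeneity. All these variables are independent. We set $k_B$ and the fluid–fluid attraction equal to one, and call $y\ge0$ the solid–fluid attraction. For local densities $0\le\rho_i\le\eta_i$, the grand potential of a sample $B$ is

$$
\begin{aligned}
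\Omega_B={}&\sum_{i\in B}\Big\{T\big[\rho_i\ln\rho_i+(\eta_i-\rho_i)\ln(\eta_i-\rho_i)\big]-(\mu+h_i)\rho_i\Big\}\\
&-\sum_{\langle ij\rangle\subset B}\Big\{\rho_i\rho_j+y\rho_i(1-\eta_j)+y\rho_j(1-\eta_i)\Big\}.
\end{aligned}\tag{1}
$$

The surface is open: there is neither solid nor fluid outside $B$. For $\Delta=0$, Eq. (1) is the functional of Ref. [4], where periodic boundaries were used. For $\phi=1$ and $T=0$, it is the Gaussian RFIM with minus boundary conditions.

The stationary points of $\Omega_B$ are the fixed points of the map

$$
\Phi^B_i=\eta_i\,g(u_i),\qquad u_i=\mu+h_i+\sum_{j\in B,\ j\sim i}\big[\rho_j+y(1-\eta_j)\big],\tag{2}
$$

where $g(u)=1/(1+e^{-u/T})$ and $j\sim i$ denotes nearest neighbors. For $T>0$, a *metastable state* is a local minimum of $\Omega_B$. At $T=0$ we take $\rho_i\in\{0,1\}$, with $g(u)=1$ for $u>0$ and $g(u)=0$ otherwise. The metastable states are then the fixed points of $\Phi^B$, that is, the usual single-flip-stable states.

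Let $\mathcal N_L(\mu;a,b)$ be the number of metastable states of $B_L$ whose mean density $\rho$ lies in $(a,b)$. We say that $(a,b)$ is a *gap* at $\mu$ if $P(\mathcal N_L=0)\to1$ as $L\to\infty$.

Suppose that the sample occupies a fraction $\alpha$ of a closed cell with total density $\rho_T$. Its state must then also satisfy [4]

$$
\rho_T=\alpha\rho+(1-\alpha)\rho_R(\mu),\tag{3}
$$

where the reservoir density $\rho_R$ may be any continuous increasing function. The canonical case is $\alpha=1$, and the grand-canonical case is $\alpha\to0$.

### B. Ordering of the states and grand-canonical isotherms

We compare configurations site by site. A configuration $\tau$ is a *subsolution* of $B$ if $\tau\le\Phi^B\tau$. A configuration $\sigma$ is a *supersolution* if $\Phi^B\sigma\le\sigma$. The map $\Phi^B$ is nondecreasing in the densities, in $\mu$ and in $B$. This gives the standard no-passing properties [2,13], which also hold for $B=\mathbb L$.

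1. Iterating $\Phi^B$ from a subsolution $\tau$ gives an increasing sequence. Its limit $[\tau]_B$ is a fixed point, and is the smallest supersolution above $\tau$. Likewise, iteration from a supersolution decreases to the largest subsolution below it.
2. If $B\subset B'$, a subsolution of $B$ extended by zero is a subsolution of $B'$, and a supersolution of $B'$ restricts to a supersolution of $B$.
3. The sitewise maximum of subsolutions is a subsolution.

In particular there is a smallest fixed point $\sigma_B^-=[0]_B$ and a largest one, $\sigma_B^+$. They are the states reached on grand-canonical adsorption and desorption. Both increase with $B$, so they have translation-covariant limits $\sigma^\pm$ on $\mathbb L$, with $\sigma^-=[0]_{\mathbb L}$. The two branches of the loop are the nondecreasing functions $\rho^\pm(\mu)=E\sigma_i^\pm$.

The nonnegative difference $\sigma^\pm-\sigma_B^\pm$ has small expectation at every site far from the surface. The ergodic theorem therefore gives

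$$
\langle\sigma^\pm_{B_L}\rangle_{B_L}\longrightarrow\rho^\pm(\mu)\tag{4}
$$

in mean and in probability. The global minimum of $\Omega_B$ lies between $\sigma_B^-$ and $\sigma_B^+$. Hence the loop contains the whole region between the adsorption branch and the equilibrium isotherm.

At $T>0$ a fixed point need not be a local minimum, so we need a stability criterion.

**Lemma 1.** *Let $T>0$ and $\tau\le\sigma$. If $\tau_i<\Phi^B_i(\tau)$ and $\Phi^B_i(\sigma)<\sigma_i$ at every pore site, there is a metastable state between $\tau$ and $\sigma$.*

*Proof.* Let $\xi$ minimize $\Omega_B$ among the configurations between $\tau$ and $\sigma$. As a function of the single pore density $\xi_i$, the grand potential is strictly convex, with its minimum at $\Phi_i^B(\xi)$. By monotonicity this value lies strictly between $\tau_i$ and $\sigma_i$. No constraint is therefore active, and $\xi$ is a local minimum. ∎

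### C. Seeded states

For cubes $Q\subset B$, define the *seeded state*

$$
\sigma_{B,Q}=[\sigma_Q^+]_B.\tag{5}
$$

It is obtained by placing the densest state of $Q$ inside $B$ and letting the fluid condense. It is nondecreasing in $B$ and in $\mu$.

At $T=0$ it is metastable. At $T>0$, suppose that it is continuous at $\mu$. Lemma 1, applied to its values at $\mu\pm\varepsilon$, then gives metastable states at $\mu$ arbitrarily close to it.

We call $\mu$ *regular* if $T=0$, or if almost surely all seeded states are continuous at $\mu$. A monotone function has only countably many discontinuities, which has two consequences.

- For $\Delta=0$, all but countably many $\mu$ are regular, since there are only countably many finite matrices.
- For $\Delta>0$, every $\mu$ is regular. Almost every $\mu$ is regular by Fubini's theorem, and the laws of $(\mu+h_i)_{i\in B}$ for different $\mu$ have the same null sets.

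At a regular $\mu$, a cube with no metastable state of density in $(a,b)$ almost surely has no seeded state of density in $(a,b)$ either.

## III. Results at arbitrary temperature

### A. Absence of a gap

The disorder can nucleate a droplet of any size in either of the following cases:

- **(A)** $\Delta>0$;
- **(B)** $y\ge1$ and $\phi<1$.

To cover the other parameter values, mark each site independently with probability $s$ and keep the marked pores permanently filled. Equation (4) still holds for this model. Let $\rho^{\rm imp}(\mu)$ be the limit of its adsorption branch as the impurity concentration $s$ decreases to zero.

**Theorem 1.** *Let $T\ge0$ and let $\mu$ be regular. In cases (A) and (B), no interval with $\rho^-(\mu)<a<b<\rho^+(\mu)$ is a gap. More precisely, if $J$ is a positive integer with $(1+1/J)^d<b/a$, then*

$$
\limsup_{L\to\infty}P\big(\mathcal N_L(\mu;a,b)\ge1\big)\ \ge\ \frac{1}{2^{3d+1}J}.\tag{6}
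$$

*For all other parameter values, the same holds whenever $\rho^{\rm imp}(\mu)<a<b<\rho^+(\mu)$.*

### B. Growth of a seed

Call a cube *void* if it has no metastable state of density in $(a,b)$. Put $\delta=2^{-2d-1}$, and suppose that Eq. (6) fails. By this assumption and Eq. (4), there is a multiple $L_0$ of $J$ such that:

- every cube of side at least $L_0$ is void with probability at least $1-\delta/(2^dJ)$;
- a cube $Q$ of side $L_0$ satisfies $\langle\sigma_Q^+\rangle_Q\ge b$ with probability at least $1-\delta$.

Consider the nested grids of cubes of side $2^kL_0$, where $k\ge0$ is the generation. A cube $B$ of generation $k+1$ has $2^d$ children. For each child $C$, form the chain of cubes

$$
C=C_0\subset C_1\subset\dots\subset C_J=B,
$$

where $C_j$ has side $2^kL_0(1+j/J)$ and shares the corner common to $C$ and $B$.

A cube $Q$ of generation $0$ is *good* if $\langle\sigma_Q^+\rangle_Q\ge b$. A cube of a later generation is good if at most one of its children is not good and the cubes $C_1,\dots,C_J$ of all its chains are void. Goodness depends only on the disorder inside the cube, so the children are independent. The probability $p_k$ that a cube of generation $k$ is not good thus satisfies

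$$
p_0\le\delta,\qquad p_{k+1}\le\delta+2^{2d-1}p_k^2.
$$

By induction, $p_k\le2\delta$ for all $k$.

Say that a cube $Q$ of generation $0$ is *active* in $B$ if $\langle\sigma_{B,Q}\rangle_B\ge b$. If $Q$ is active in $C_j$, monotonicity gives

$$
\langle\sigma_{C_{j+1},Q}\rangle_{C_{j+1}}\ge b\,(1+1/J)^{-d}>a.
$$

If $C_{j+1}$ is void, this density must be at least $b$, so $Q$ is also active in $C_{j+1}$. It follows that a good cube of generation $k$ has at least $(2^d-1)^k$ active cubes among its $n=2^{dk}$ cubes of generation $0$.

### C. Seeds provided by the disorder

Let $B$ be a cube of generation $k$. In cases (A) and (B), select each of its cubes of generation $0$ with probability $s=n^{-2/3}$, independently of one another and of the disorder. Since $2^d-1>2^{2d/3}$ for $d\ge2$, we have $s(2^d-1)^k\to\infty$. Some active cube $Q$ is therefore selected with probability at least $1-2\delta-o(1)$.

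We now modify the disorder in the selected cubes. Let $\tilde\sigma$ be the smallest fixed point of the modified sample.

*Case (A).* Add $c$ to every $h_i$ in the selected cubes. Then $\tilde\sigma$ is a supersolution of the original sample. It lies above $\sigma_Q^+$, because fluid neighbors contribute at most $c$ to $u_i$. Hence $\tilde\sigma\ge\sigma_{B,Q}$.

*Case (B).* Turn the selected cubes into solid. Consider the configuration equal to the original $\eta$ on these cubes and to $\tilde\sigma$ elsewhere. It is a supersolution of the original sample, because $\eta_j+y(1-\eta_j)\le y$. It lies above $\sigma_Q^+$, and hence above $\sigma_{B,Q}$. It differs from $\tilde\sigma$ on a fraction of the sites that tends to zero in probability.

In both cases, $\langle\tilde\sigma\rangle_B>a$ with probability at least $1-2\delta-o(1)$.

The modification is, however, statistically invisible. Let $\Lambda$ be the likelihood ratio of one modified cube with respect to an unmodified one. Its second moment is $e^{|Q|c^2/\Delta^2}$ in case (A) and $(1-\phi)^{-|Q|}$ in case (B), independently of $k$. The likelihood ratio of the whole sample is a product of $n$ independent copies of $1-s+s\Lambda$. It has mean one and second moment

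$$
\big(1+s^2\operatorname{Var}\Lambda\big)^n\longrightarrow1,
$$

because $ns^2=n^{-1/3}\to0$. The total variation distance between the modified and original laws therefore vanishes.

Thus the original sample also satisfies $\langle\sigma_B^-\rangle_B>a$ with probability at least $1-2\delta-o(1)$. Since $a>\rho^-(\mu)$, this contradicts Eq. (4).

For the other parameter values, fix an impurity concentration for which the adsorption branch is below $a$. Each cube of generation $0$ is entirely marked with a fixed positive probability. Some active cube $Q$ is then entirely marked with probability at least $1-2\delta-o(1)$. On this event the smallest fixed point with impurities is a supersolution of the original sample lying above $\sigma_Q^+$, so its density is at least $b$. This contradicts Eq. (4) for the model with impurities, and completes the proof of Theorem 1. ∎

One cannot replace $\rho^{\rm imp}$ by $\rho^-$ for all parameters. Take $\phi=1$, $\Delta=T=0$ and $-1<\mu<0$. A single occupied neighbor suffices to fill a site, so only the empty and full states are metastable. In this example $\rho^-=0$, whereas $\rho^{\rm imp}=\rho^+=1$.

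## IV. Results at low temperature

### A. Metastable states

Theorem 1 excludes a gap, but it does not say that almost every large sample has intermediate states. We now prove this stronger property. Throughout this section $\Delta>0$, and $\rho_0^\pm$ denote the branches at $T=0$.

**Theorem 2.** *Let $\rho_0^-(\mu+0)<a<b<\rho_0^+(\mu)$. There are constants $T_0>0$ and $\Sigma>0$ such that, with probability tending to one as $L\to\infty$,*

$$
\mathcal N_L(\mu;a,b)\ge e^{\Sigma|B_L|}\qquad\text{for all }0\le T\le T_0.\tag{7}
$$

The quenched complexity is therefore positive throughout the interior of the zero-temperature loop, whether or not the loop has jumps.

To prove the theorem we construct a subsolution and a supersolution above it, both with densities in $(a,b)$. We work at $T=0$ until the end of Sec. IV D.

### B. Cutting a state

We first show that a state formed by condensation loses little fluid when a cube is cut out of it. For a supersolution $\sigma$, let $\sigma^{\downarrow Q}$ be the largest subsolution of $Q$ below $\sigma$. The proof is a variant of the familiar perimeter count in bootstrap percolation.

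**Lemma 2.** *Let $Q$ be a cube of side $r$. Let $\tau$ be a subsolution of $\mathbb L$ whose restriction to $Q$ is a subsolution of $Q$, and put $\sigma=[\tau]_{\mathbb L}$. Then*

$$
\langle\sigma\rangle_Q-\langle\sigma^{\downarrow Q}\rangle_Q\le A/r,\qquad A=2d(c+1).\tag{8}
$$

*Proof.* Let $U$ be the set of sites of $Q$ that are occupied in $\sigma$ and empty in $\sigma^{\downarrow Q}$. Since $\tau\le\sigma^{\downarrow Q}$ on $Q$, these sites are empty in $\tau$. Each $i\in U$ thus fills during the iteration of $\Phi^{\mathbb L}$ from $\tau$, and empties during the iteration of $\Phi^Q$ from $\sigma$. Let $f_i$ and $e_i$ be its numbers of occupied neighbors in $Q$ just before it fills and just before it empties.

Let $\partial Q$ be the set of sites of $Q$ with a neighbor outside $Q$. For $i\notin\partial Q$ the filling threshold is the same in both iterations, so $f_i-e_i\ge1$. For $i\in\partial Q$ we use only $f_i-e_i\ge-c$.

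Now count the bonds of $Q$ that touch $U$.

- A bond inside $U$ contributes at most one to $\sum f_i$ and at least one to $\sum e_i$.
- A bond from $U$ to a site occupied in $\sigma^{\downarrow Q}$ contributes at most one to $\sum f_i$ and exactly one to $\sum e_i$.
- A bond from $U$ to a site empty in $\sigma$ contributes to neither sum.

Therefore

$$
0\ge\sum_{i\in U}(f_i-e_i)\ge|U|-(c+1)|\partial Q|.
$$

Since $|\partial Q|\le2d|Q|/r$, Eq. (8) follows. ∎

### C. Windows of intermediate density

Put $m=(a+b)/2$ and $\delta=(b-a)/8$. Using Eq. (4), fix $r$ so large that $A/r\le\delta$ and that a cube $Q$ of side $r$ has $E\langle\sigma_Q^+\rangle_Q>b$ at $\mu$.

A *window* $W$ is a cube whose side $R$ is a multiple of $r$. It is tiled by *blocks* of side $r$. For a supersolution $\sigma$ of $W$, let $M_W(\sigma)$ be the average of $\langle\sigma^{\downarrow Q}\rangle_Q$ over these blocks. By properties 2 and 3 of Sec. II B, this is the density of a subsolution of $W$ lying below $\sigma$. Define

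$$
F_W=\max_{\sigma}\ \min\big\{M_W(\sigma)-a,\ b-\langle\sigma\rangle_W\big\},\tag{9}
$$

where the maximum runs over the supersolutions of $W$. A positive value of $F_W$ provides the ordered pair that we seek.

**Lemma 3.** *Take a chemical potential $\nu\ge\mu$ with $\rho_0^-(\nu)<a$. There is $p>0$ such that, at $\nu$, $P(F_W\ge2\delta)\ge p$ for all sufficiently large windows.*

*Proof.* Choose a multiple $D$ of $r$ with $\delta R/2\le D\le\delta R$, and consider the windows $W+x$ with $x\in D\mathbb Z^d$. They are all tiled by the same grid of blocks. The densities of any configuration in two neighboring windows differ by at most $D/R\le\delta$.

Call $x$ *permeable* if $F_{W+x}<2\delta$. This defines a site percolation process whose range of dependence is at most $2/\delta$ grid steps. We use two standard facts.

- At a fixed range of dependence, a process with site probability close enough to one dominates independent percolation with any prescribed parameter below one [14].
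- For $d\ge2$, independent percolation with parameter near one has a unique infinite cluster, whose density $\theta$ tends to one with the parameter [15].

Hence there is $p>0$, independent of $R$, with the following property. If $P(F_W\ge2\delta)<p$, the permeable set contains such a cluster with $\theta\ge a/m$. Suppose that this is the case.

Let $\tau$ equal $\sigma_Q^+$ on each block of $W$ and zero elsewhere, and put $\sigma=[\tau]_{\mathbb L}$. By the law of large numbers, $\langle\tau\rangle_W\ge m$ with probability tending to one as $R\to\infty$. For large $R$ there is therefore a positive probability that both $\langle\sigma\rangle_W\ge m$ and the origin belongs to the infinite cluster.

If $m-\delta\le\langle\sigma\rangle_{W+x}<m$, Lemma 2 gives $M_{W+x}(\sigma)\ge m-2\delta=a+2\delta$. Then $F_{W+x}\ge2\delta$, so $x$ is not permeable. The density of $\sigma$ thus cannot fall below $m$ along a permeable path from the origin. With positive probability, the average of $\langle\sigma\rangle_{W+x}$ over $x$ in a growing cube has lower limit at least $\theta m\ge a$.

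On the other hand, as in Sec. III C, $\sigma$ lies below the smallest fixed point of the lattice in which the $h_i$ have been raised by $c$ on $W$. Shifting finitely many Gaussian variables preserves almost sure properties. By the ergodic theorem, the same average therefore has upper limit at most $\rho_0^-(\nu)<a$, almost surely. This is a contradiction. ∎

A small decrease of the chemical potential turns this positive probability into a probability close to one. The appendix proves the following form of this statement.

**Lemma 4.** *There is $\varepsilon\in(0,1/4)$ such that, with probability tending to one, $B_L$ has a subsolution $\tau$ at $\mu-\varepsilon$ and a supersolution $\sigma\ge\tau$ at $\mu+\varepsilon$ with*

$$
a+\delta\le\langle\tau\rangle_{B_L}\le\langle\sigma\rangle_{B_L}\le b-\delta.\tag{10}
$$

### D. Counting the states

Place disjoint motifs on a sparse periodic grid. Each motif consists of a bond and all the sites adjacent to it, so it has at most $2c$ sites. Call a motif a *switch* if:

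- all its sites are pores;
- $-3/4<\mu+h_i<-1/4$ on the two sites of the bond;
- $\mu+\varepsilon+h_i<-c\max(1,y)$ on the surrounding sites, which can then never fill.

These conditions have positive probability. For a small enough $\kappa<\delta/(4c)$, the sample contains $n=\lceil\kappa|B_L|\rceil$ switches with probability tending to one.

Take the pair given by Lemma 4. In each of the $n$ switches, set both configurations to zero on the surrounding sites, where $\tau$ already vanishes. On the bond, set both to zero or both to one. Each of the $2^n$ choices gives a subsolution at $\mu-\varepsilon$ below a supersolution at $\mu+\varepsilon$. For large $L$ the densities change by less than $\delta/2$. At $T=0$, property 1 gives a metastable state at $\mu$ between the two members of each pair, and these states are all different.

For $T>0$, put

$$
\gamma=\min\Big\{\frac{\varepsilon}{2c},\frac{\delta}{2}\Big\},\qquad T_0=\frac{\varepsilon}{2\ln(1/\gamma)},
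$$

and replace each pair by $\tau'=(1-\gamma)\tau$ and $\sigma'=\sigma+\gamma(\eta-\sigma)$. At chemical potential $\mu$ we have $u_i(\tau')\ge\varepsilon/2$ wherever $\tau_i=1$, and $u_i(\sigma')\le-\varepsilon/2$ at every pore with $\sigma_i=0$.

For $0<T\le T_0$ we have $g(-\varepsilon/2)<\gamma$ and $g(\varepsilon/2)>1-\gamma$. The strict inequalities of Lemma 1 thus hold at these sites, and they hold at the other pores because $0<g<1$. Each pair therefore encloses a local minimum with density in $(a,b)$. These minima are distinct, since the density on the bond of a switch is at most $\gamma$ or at least $1-\gamma$, according to the choice made. This proves Theorem 2 with $\Sigma=\kappa\ln2$. ∎

### E. Canonical and mixed ensembles

We can now determine the whole domain occupied by the metastable states. Let $\mathcal S_L$ be the set of points $(\mu,\rho)$ that represent a metastable state of $B_L$ at $T=0$, and let

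$$
\mathcal D=\big\{(\mu,\rho):\ \rho_0^-(\mu-0)\le\rho\le\rho_0^+(\mu+0)\big\}.
$$

**Corollary.** *An open set that meets $\mathcal D$ meets $\mathcal S_L$ with probability tending to one. A compact set disjoint from $\mathcal D$ is disjoint from $\mathcal S_L$ with probability tending to one.*

*Proof.* The second statement follows from Eq. (4), the monotonicity of $\sigma_B^\pm$ in $\mu$, and a finite covering.

For the first, apply Lemma 2 with $\tau=0$ at $\mu+\varepsilon$. It gives a subsolution of $Q$ whose expected density is at least $\rho_0^-(\mu+\varepsilon)-A/r$. At fixed $r$, the maps $\Phi^Q$ at $\mu+\varepsilon$ and $\mu-\varepsilon$ coincide with probability tending to one as $\varepsilon\to0$. When they do, this subsolution lies below $\sigma^+$ at $\mu-\varepsilon$. Letting $\varepsilon\to0$ and then $r\to\infty$ gives

$$
\rho_0^-(\mu+0)\le\rho_0^+(\mu-0).\tag{11}
$$

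By Eq. (11), the section of $\mathcal D$ at $\mu$ is the union of $[\rho_0^-(\mu-0),\rho_0^+(\mu-0)]$ and $[\rho_0^-(\mu+0),\rho_0^+(\mu+0)]$. Every point of $\mathcal D$ is therefore a limit of points $(\mu',\rho')$ such that $\rho_0^-$ is continuous at $\mu'$ and $\rho_0^-(\mu')\le\rho'\le\rho_0^+(\mu')$. Theorem 2 provides states near each such point, and Eq. (4) does so if the two branches coincide. ∎

The lower boundary $\Gamma$ of $\mathcal D$ is the adsorption branch, completed by a vertical segment at each jump. This branch is strictly increasing. Indeed, there is a positive density of pores whose neighbors are pores that cannot fill, and whose own threshold $-h_i$ lies in any given interval.

For any $0<\alpha\le1$, the constraint (3) therefore crosses $\Gamma$ at most once, and its points of larger $\mu$ lie outside $\mathcal D$. By the corollary, metastable states accumulate at the crossing point, and they satisfy Eq. (3) with an error that vanishes as $L\to\infty$.

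Hence, for every reservoir size, the highest chemical potential at which the fluid can be metastable lies on $\Gamma$ in the thermodynamic limit. Across a jump this chemical potential stays constant, so the edge of the metastable domain is vertical and has no reentrant part.

## V. Conclusion

We have shown that a jump in the adsorption isotherm is not accompanied by a gap in the metastable states when the lattice is finite-dimensional, the surface is open, and the disorder can nucleate droplets. Under these conditions the scenario suggested in Ref. [4], and in Ref. [7] for the cubic-lattice RFIM, does not hold in the thermodynamic limit. At zero temperature and with Gaussian site energies, we have also found the exact limiting domain of the metastable states and proved that the complexity is positive throughout its interior.

There is no conflict with the Bethe-lattice calculation of Ref. [8]. Our proofs use the fact that a large cube can be enlarged or displaced while changing only a small fraction of its sites, and this has no counterpart on a tree. The proofs also rely on rare regions and give no useful estimate of the required sample size. An effective gap, and the reentrance that it causes, may well be present at the sizes accessible to simulation, as the slow convergence predicted in Ref. [11] would suggest.

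The results have four limits.

1. They concern samples with an open surface. Periodic boundary conditions are not covered.
2. At general temperature we exclude a gap, but prove only the lower bound (6), along a sequence of sizes. Probability tending to one is proved for $T\le T_0$, where $T_0$ depends on the interval and on the model parameters.
3. The parameters of Ref. [4], $y=0.8$ and $\Delta=0$, belong to neither case (A) nor case (B). For them, Theorem 1 shows that a gap at a regular $\mu$ requires $\rho^{\rm imp}(\mu)>\rho^-(\mu)$. An infinitesimal concentration of wetting sites would then shift the adsorption branch by a finite amount. Any $\Delta>0$ removes this exception.
4. We determine where metastable states exist, not which of them a particular mass-controlled dynamics selects. A dynamics could still leave the edge $\Gamma$ for states at lower $\mu$. In the setting of Sec. IV, such a reentrance would be a property of the dynamics and could not be attributed to a lack of metastable states.

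## Appendix: Proof of Lemma 4

We use Friedgut's junta theorem [16], in its form for finite product spaces [17]. Consider independent, identically distributed variables with finitely many values, each value having probability at least $\lambda$. Define the influence of a variable on an event $\mathcal A$ as the probability that changing this variable alone can change whether $\mathcal A$ occurs. If the influences sum to at most $I$, then for every $\zeta>0$ there is an event that depends on at most $n(\lambda,I,\zeta)$ variables and differs from $\mathcal A$ with probability at most $\zeta$.

Influence bounds are a standard route to high-probability estimates in percolation. The difficulty here is that $F_W$ is monotone neither in the site energies nor in the matrix.

**A monotone event.** Let $t_1<\dots<t_q$ be the distinct values of $-(j+yk)$ for integers $j,k\ge0$ with $j+k\le c$. At chemical potential $\nu$, define the *level* $\ell_i$ as the number of these values that lie below $\nu+h_i$. The zero-temperature maps depend on the disorder only through the variables $\omega_i=(\eta_i,\ell_i)$. A site of level $0$ always has $\Phi_i=0$. The mean level $\bar\ell(\nu)$ is continuous and increasing.

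Let $K$ be the number of sites in a block. Raising one level by one can only shrink the set of supersolutions. It affects only one block in $M_W$, and so raises $M_W$ by at most $K/|W|$. Therefore

$$
G_W=F_W-K\langle\ell\rangle_W
$$

is nonincreasing in every level. Choose $\varepsilon\in(0,1/4)$ such that

$$
\rho_0^-(\mu+2\varepsilon)<a,\qquad K\big[\bar\ell(\mu+2\varepsilon)-\bar\ell(\mu-\varepsilon)\big]\le\delta/4,\tag{A1}
$$

and define

$$
\mathcal A_W=\big\{G_W\ge7\delta/4-K\bar\ell(\mu+2\varepsilon)\big\}.
$$

By Lemma 3 and the law of large numbers, $P_\nu(\mathcal A_W)\ge p/2$ for large windows at $\nu=\mu+2\varepsilon$. By monotonicity, the same holds at every smaller $\nu$.

**Bounded total influence.** For $\nu\in[\mu+\varepsilon,\mu+2\varepsilon]$, the Gaussian density at each point $t_l-\nu$ is at least some $f_0>0$. Each possible value of $\omega_i$ has probability at least some $\lambda>0$.

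Call $i$ *pivotal* if $\mathcal A_W$ holds when $\ell_i$ is set to $0$ and fails when it is set to $q$. Let $\pi_i$ be the probability of this. Differentiating the product measure (Russo's formula [15]) and summing over the $q$ steps of each level gives

$$
-\frac{d}{d\nu}P_\nu(\mathcal A_W)\ge f_0\sum_i\pi_i.
$$

Since a probability varies by at most one, there is a $\nu$ in this interval with $\sum_i\pi_i\le1/(f_0\varepsilon)$. We work at this value, which may depend on $W$.

To control the influence of the matrix, let $V_i$ consist of $i$ and its neighbors in $W$. When all levels in $V_i$ are zero, $G_W$ does not depend on $\eta_i$. Indeed, emptying site $i$ then preserves any supersolution, leaves $M_W$ unchanged and does not raise the density. The maximum in Eq. (9) may thus be restricted to $\sigma_i=0$. After this restriction, $\eta_i$ enters only the maps $\Phi_j$ with $j\in V_i$, and these vanish.

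Now suppose that $\omega\in\mathcal A_W$ and $\omega'\notin\mathcal A_W$ differ only at $i$. By monotonicity and the preceding remark, $\omega'$ enters $\mathcal A_W$ if all its levels in $V_i$ are set to $0$. It stays outside $\mathcal A_W$ if they are all set to $q$. Raising these levels from $0$ to $q$ one site at a time, we find a configuration that agrees with $\omega$ outside $V_i$ and in which some $j\in V_i$ is pivotal.

The influence of $i$ is therefore at most $\lambda^{-c-1}\sum_{j\in V_i}\pi_j$. The influences sum to at most

$$
I=\frac{c+1}{\lambda^{c+1}f_0\,\varepsilon},
$$

which does not depend on the size of $W$.

**Nearby translates are almost independent.** Choose a window $W$ of side $L+O(\sqrt L)$ that contains $B_L$ with a margin of at least $\sqrt L$ on every side. Let $\mathcal A_{W+x}$ be the translate of $\mathcal A_W$ by $x\in\mathbb Z^d$, with the blocks translated as well.

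Fix an integer $N$ and a number $\zeta\le p/4$. By the junta theorem, $\mathcal A_W$ is approximated within $\zeta$ by an event of probability at least $p/4$ that depends on at most $n=n(\lambda,I,\zeta)$ sites. We can choose $N$ shifts along one axis, each of length at most $Nn^2$, for which the translates of this set of sites are disjoint. This is possible because each chosen shift excludes at most $n^2$ values for the later ones.

The translated approximating events are independent. The probability that all $N$ events $\mathcal A_{W+x}$ fail is therefore at most

$$
(1-p/4)^N+N\zeta.
$$

We make this arbitrarily small by taking $N$ large and then $\zeta$ small. For each such choice, the shifts remain bounded as $L\to\infty$. Hence, with probability tending to one, $\mathcal A_{W+x}$ holds at $\nu$ for some $x$ with $|x|\le\sqrt L$. By monotonicity it then also holds at $\mu+\varepsilon$.

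**Construction of the pair.** All these windows contain $B_L$ and differ from it by a vanishing fraction of sites. The law of large numbers for the levels therefore applies to all of them at once. Together with Eq. (A1), it gives

$$
F_{W+x}\ge3\delta/2-o(1)\qquad\text{at }\mu+\varepsilon.
$$

Let $\sigma$ attain the maximum in Eq. (9). Its restriction to $B_L$ is a supersolution at $\mu+\varepsilon$, with density at most $b-3\delta/2+o(1)$.

Keep the blocks of $W+x$ that lie inside $B_L$ and in which no level changes between $\mu-\varepsilon$ and $\mu+\varepsilon$. By Eq. (A1), the other blocks cover a fraction at most $\delta/4+o(1)$ of the window. Let $\tau$ equal $\sigma^{\downarrow Q}$ on the blocks that are kept, and zero elsewhere. Then $\tau\le\sigma$ is a subsolution of $B_L$ at $\mu-\varepsilon$, with density at least $a+5\delta/4-o(1)$. This gives Eq. (10). ∎

## References

[1] E. Kierlik, P. A. Monson, M. L. Rosinberg and G. Tarjus, J. Phys.: Condens. Matter **14**, 9295 (2002); arXiv:cond-mat/0205663.

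[2] J. P. Sethna, K. Dahmen, S. Kartha, J. A. Krumhansl, B. W. Roberts and J. D. Shore, Phys. Rev. Lett. **70**, 3347 (1993).

[3] G. J. Aubry *et al.*, Phys. Rev. Lett. **113**, 085301 (2014).

[4] E. Kierlik, J. Puibasset and G. Tarjus, *Effect of the reservoir size on gas adsorption in inhomogeneous porous media*, arXiv:0809.2314.

[5] F. Detcheverry, M. L. Rosinberg and G. Tarjus, Eur. Phys. J. B **44**, 327 (2005); arXiv:cond-mat/0411677.

[6] X. Illa, M. L. Rosinberg and E. Vives, Phys. Rev. B **74**, 224403 (2006); arXiv:cond-mat/0607069.

[7] F. J. Pérez-Reche, M. L. Rosinberg and G. Tarjus, Phys. Rev. B **77**, 064422 (2008); arXiv:0710.1170.

[8] M. L. Rosinberg, G. Tarjus and F. J. Pérez-Reche, J. Stat. Mech. P03003 (2009); arXiv:0809.3774.

[9] M. L. Rosinberg and G. Tarjus, J. Stat. Mech. P12011 (2010); arXiv:1009.5008, note 13.

[10] M. Müller and A. Silva, Phys. Rev. Lett. **96**, 117202 (2006).

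[11] S. K. Nandi, G. Biroli and G. Tarjus, Phys. Rev. Lett. **116**, 145701 (2016); arXiv:1507.06422.

[12] M. Aizenman and J. L. Lebowitz, J. Phys. A **21**, 3801 (1988).

[13] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[14] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

[15] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).

[16] E. Friedgut, Combinatorica **18**, 27 (1998).

[17] R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, 2014), Sec. 10.3.
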